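# Counting invariant means: quantum groups and the non-topological case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopfensperger counted the topologically invariant means on $L^\infty(G)$ and $VN(G)$ by constructing orthogonal nets converging to invariance. We prove a stronger form of his theorem for every noncompact amenable locally compact quantum group. We then count the means on $L^\infty(G)$ that are merely translation invariant. For every locally compact group, their number is $0$, $1$ or $|L^\infty(G)^*|$. For noncompact groups we also characterize when all of them are topologically invariant.

## 1. Known results and new results

For a locally compact group $G$, let $\kappa(G)$ be the least infinite cardinal such that $G$ is a union of at most that many compact sets. Let $\mu(G)$ be the least infinite cardinal such that $e$ has a neighbourhood base of at most that size. Write $\mathrm{LIM}(G)\supseteq\mathrm{TLIM}(G)$ for the sets of left invariant and topologically left invariant means on $L^\infty(G)=L^1(G)^*$. Put $\mathfrak c=2^{\aleph_0}$.

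### Previous work

A noncompact amenable group has $2^{2^{\kappa(G)}}$ topologically invariant means, one-sided or two-sided. This is due to Chou [2, 3], Lau–Paterson [13] and Yang [19]. For nondiscrete $G$, the algebra $VN(G)$ has $2^{2^{\mu(G)}}$ topologically invariant means, by Chou [4] and Hu [9]. Hopfensperger [7] (see also [8]) derived both counts from orthogonal nets, with a separate construction for each algebra. Kaniuth, Lau and Pym [11] proved an abstract counting theorem for separable weakly sequentially complete Banach algebras. It applies to quantum groups only when the predual is separable.

Less is known about $\mathrm{LIM}(G)$. For nondiscrete groups that are amenable as discrete groups, Granirer [6] and Rudin [17] constructed non-topological invariant means. Under that hypothesis, Rosenblatt [16] obtained lower bounds of $2^{\mathfrak c}$, and Miao [15] proved $|\mathrm{LIM}\setminus\mathrm{TLIM}|=|\mathrm{LIM}|$. Hopfensperger [7, §1] writes that the general problem of enumerating non-topologically invariant means "seems intractable".

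### Quantum groups

Let $(M,\Delta)$ be a locally compact quantum group in the sense of Kustermans–Vaes [12], with left and right Haar weights $\varphi,\psi$. It is *compact* if these weights are finite. Let $\mathcal P$ be the set of normal states of $M$, and let $s(\cdot)$ denote support projections. For $\nu,\omega\in M_*$, put
$$L_\nu=(\nu\otimes\mathrm{id})\Delta,\qquad R_\nu=(\mathrm{id}\otimes\nu)\Delta,\qquad \nu*\omega=\omega\circ L_\nu=\nu\circ R_\omega .$$

A state $m$ is a *left invariant mean* if $m\circ L_\nu=m$ for all $\nu\in\mathcal P$. The quantum group is *amenable* if such a mean exists. A net $(u_\gamma)$ in $\mathcal P$ *converges to left invariance* if $\|\nu*u_\gamma-u_\gamma\|\to0$ for all $\nu\in\mathcal P$. The right and two-sided notions are analogous. For $L^\infty(G)$ and $VN(G)$, these are the notions of *topological* invariance.

Let $\kappa(M)$ be the least infinite cardinal $\kappa$ such that $1=\bigvee_{j<\kappa}s(\nu_j)$ for some $\nu_j\in\mathcal P$. Then $\kappa(L^\infty(G))=\kappa(G)$ and $\kappa(VN(G))=\mu(G)$; see [10].

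**Theorem A.** *Let $(M,\Delta)$ be noncompact and amenable. Put $\kappa=\kappa(M)$, and let $\Gamma$ be the directed set of nonempty finite subsets of $\kappa$. Let $\mathcal I$ be the set of left, of right, or of two-sided invariant means. Then*
$$|\mathcal I|=2^{2^\kappa}.$$
*Moreover, for any $m\in\mathcal I$ and $X\subseteq M$ with $|X|\le\kappa$:*

1. *There are normal states $u_{j,\gamma}$ $(j<\kappa,\ \gamma\in\Gamma)$ with pairwise orthogonal supports such that each net $(u_{j,\gamma})_\gamma$ converges to invariance of the given type and converges to $m$ pointwise on $X$.*
2. *The set $\{m'\in\mathcal I:m'|_X=m|_X\}$ contains an affinely homeomorphic copy of the state space of $\ell^\infty(\kappa)$, and has cardinality $2^{2^\kappa}$.*
3. *$\mathcal I$ has $2^{2^\kappa}$ extreme points at mutual norm distance $2$.*

This contains both counting theorems and both orthogonal-net theorems of [7], with one proof. No separability, coamenability or Kac-type assumption is needed.

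### Translation invariant means

**Theorem B.** *Let $G$ be any locally compact group, with $\kappa=\kappa(G)$ and $\mu=\mu(G)$. If $\mathrm{LIM}(G)$ has more than one element, then*
$$|\mathrm{LIM}(G)|=2^{\mu^\kappa}=|L^\infty(G)^*|.$$
*In particular, this holds for every noncompact amenable group. For every $G$, the set $\mathrm{LIM}(G)\setminus\mathrm{TLIM}(G)$ is empty or has cardinality $2^{\mu^\kappa}$.*

For noncompact $G$ with $\mu\le2^\kappa$, the value is $2^{2^\kappa}$ and follows from [13]. Theorem B removes both restrictions, without assuming amenability as a discrete group. For example, if $K$ is any compact group of infinite weight $\mu$, then $\mathbb Z\times K$ has $2^{\mathfrak c}$ topologically left invariant means and $2^{\mu^{\aleph_0}}$ left invariant means.

Write $\operatorname{vol}$ for left Haar measure. Call $G$ *strongly ergodic* if every net of Borel sets satisfying
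$$\operatorname{vol}(C\cap(gB_k\triangle B_k))\to0\qquad(g\in G,\ C\text{ compact})$$
also satisfies $\operatorname{vol}(C\cap B_k)\operatorname{vol}(C\setminus B_k)\to0$ for every compact $C$.

**Theorem C.** *A noncompact amenable group $G$ satisfies $\mathrm{LIM}(G)=\mathrm{TLIM}(G)$ if and only if it is strongly ergodic. These conditions force $G$ to be metrizable.*

Thus a noncompact amenable group has no non-topological invariant means if it is strongly ergodic, and exactly $2^{\mu^\kappa}$ otherwise. The first case occurs for $\mathbb R^d\rtimes SO(d)$, $d\ge3$, by [1, Corollary C].

For countable dense subgroups of second countable amenable groups, Boutonnet and Ioana [1] relate local spectral gap to uniform almost invariance on compact sets. That work and [14] are close antecedents of the criterion in Theorem C. We do not decide which compact groups have a unique invariant mean.

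## 2. A form of Day's convexity argument

**Lemma 2.1.** *Let $T_1,\dots,T_r$ be normal unital positive maps of a von Neumann algebra $M$, and let $m$ be a state with $m\circ T_l=m$ for all $l$. For finite $X_0\subseteq M$ and $\eta>0$, put*
$$O=\{u\in\mathcal P:\ \|u\circ T_l-u\|<\eta\ (l\le r),\ \ |u(x)-m(x)|<\eta\ (x\in X_0)\}.$$

*(a) If $p$ is a projection with $m(p)=0$, then some $u\in O$ has $s(u)\le1-p$.*

*(b) If $M$ is $\sigma$-finite and $m$ is singular, there are projections $p_n\uparrow1$, depending only on $m$, such that for every $n$ there are $n'>n$ and $u\in O$ with $s(u)\le p_{n'}-p_n$.*

*Proof.* (a) Normal states are weak\* dense in the state space of $(1-p)M(1-p)$. So $m$ is a weak\* limit of normal states supported under $1-p$. As $u$ ranges over these states, the vectors
$$\big((u\circ T_l-u)_l,\ (u(x)-m(x))_{x\in X_0}\big)\in M_*^r\oplus\mathbb C^{X_0}$$
form a convex set with $0$ in its weak closure. Hence $0$ is in its norm closure.

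(b) Every nonzero projection dominates a nonzero $m$-null projection [18, Theorem III.3.8]. A maximal orthogonal family of such projections is countable and has sum $1$. Let $p_n$ be its partial sums. Take $u$ from (a) with $p=p_n$, and put $q=p_{n'}-p_n$. Then $u(q\,\cdot\,q)/u(q)\to u$ in norm as $n'\to\infty$, and $O$ is norm open in $\mathcal P$. ∎

## 3. Proof of Theorem A

Let $M$ act standardly on the GNS space $\mathcal H$ of $\varphi$, with GNS map $\Lambda:\mathfrak n_\varphi\to\mathcal H$. We use the following facts from [12, §1].

* For $\nu\in\mathcal P$ and $a\ge0$, we have $\varphi(L_\nu a)=\varphi(a)$ if $\varphi(a)<\infty$, and $\psi(R_\nu a)=\psi(a)$ if $\psi(a)<\infty$.
* The antipode is $S=\Theta\tau_{-i/2}$. Here $\tau$ is a continuous one-parameter automorphism group, and $\Theta$ is an involutive $*$-antiautomorphism commuting with $\tau$. The map $\nu\mapsto\nu\circ\Theta$ reverses convolution.
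* (Strong left invariance.) For $a,b\in\mathfrak n_\varphi$, the element $x_{a,b}=(\mathrm{id}\otimes\varphi)(\Delta(a^*)(1\otimes b))$ lies in the domain of $S$, and for $\nu\in M_*$,
$$\nu(x_{a,b})=\varphi\big(L_\nu(a^*)\,b\big),\qquad \nu(Sx_{a,b})=\langle\Lambda(L_\nu b),\Lambda(a)\rangle. \tag{1}$$

By amenability and Lemma 2.1, some net $(u_\gamma)$ converges to left invariance. Then $u_\gamma*(u_\gamma\circ\Theta)$ converges to two-sided invariance. So all three sets of means are nonempty.

The norm density of $M_*$ can be far larger than $\kappa$. The next proposition overcomes this.

**Proposition 3.1.** *There is $w\in\mathcal P$ such that $M_**w$ and $w*M_*$ have norm density at most $\kappa$.*

*Proof.* By the definition of $\kappa$, there is a family of vectors $(\xi_j)_{j<\kappa}$ that is separating for $M$.

*Step 1. For each $Y\in M\bar\otimes M$ there is $A_Y\subseteq M$, of size at most $\kappa$, such that $(\nu\otimes\mathrm{id})Y=0$ whenever $\nu\in M_*$ vanishes on $A_Y$.*

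Choose a closed subspace $\mathcal K\subseteq\mathcal H$ of dimension at most $\kappa$ such that all vectors $Y(\xi_i\otimes\xi_j)$ lie in $\mathcal H\otimes\mathcal K$. Put $Y_{j,\zeta}=(\mathrm{id}\otimes\omega_{\xi_j,\zeta})Y\in M$. If $\zeta\perp\mathcal K$, then $Y_{j,\zeta}$ kills every $\xi_i$, so it is zero.

Let $A_Y$ consist of the $Y_{j,\zeta}$ with $j<\kappa$ and $\zeta$ in an orthonormal basis of $\mathcal K$. If $\nu$ vanishes on $A_Y$, then $\langle((\nu\otimes\mathrm{id})Y)\xi_j,\zeta\rangle=\nu(Y_{j,\zeta})=0$ for all $j$ and all $\zeta\in\mathcal H$. Hence $(\nu\otimes\mathrm{id})Y=0$.

*Step 2.* Since $\varphi$ is normal, some $\omega\in\mathcal P$ is dominated by a multiple of $\varphi$. The inequality $|\omega(y)|^2\le\omega(y^*y)$ then gives $\zeta\in\mathcal H$ with $\omega(y)=\langle\Lambda(y),\zeta\rangle$ for $y\in\mathfrak n_\varphi$. Choose $a_n\in\mathfrak n_\varphi$ with $\Lambda(a_n)\to\zeta$.

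Let $N$ be the von Neumann algebra generated by the elements $\tau_t(y)$ and $\Theta\tau_t(y)$, for $t\in\mathbb Q$ and $y\in\bigcup_nA_{\Delta(a_n^*)}$. It is invariant under $\Theta$ and, by continuity, under every $\tau_t$. It has at most $\kappa$ generators, so the closed span of $\bigcup_jN\xi_j$ has dimension at most $\kappa$. Since $N$ acts faithfully on this space, $N_*$ has density at most $\kappa$.

Let $N_\perp\subseteq M_*$ be the annihilator of $N$. For $\nu\in N_\perp$, Step 1 gives $L_\nu(a_n^*)=0$. By (1), $x=x_{a_n,b}$ therefore belongs to $N$, for every $b\in\mathfrak n_\varphi$.

For $\nu\in N_\perp$, the function $z\mapsto\nu(\tau_zx)$ is continuous on the strip $-\frac12\le\operatorname{Im}z\le0$, analytic inside, and zero on $\mathbb R$. It vanishes identically. So $\tau_{-i/2}x\in N$, and hence $Sx\in N$. By (1) again,
$$(\nu*\omega)(b)=\langle\Lambda(L_\nu b),\zeta\rangle=\lim_n\nu(Sx_{a_n,b})=0\qquad(\nu\in N_\perp,\ b\in\mathfrak n_\varphi).$$
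As $\mathfrak n_\varphi$ is weak\* dense, the map $\nu\mapsto\nu*\omega$ factors through $M_*/N_\perp=N_*$. Its range thus has density at most $\kappa$.

Applying $\Theta$ gives the same bound for $(\omega\circ\Theta)*M_*$. Take $w=(\omega\circ\Theta)*\omega$. ∎

For an infinite cardinal $\lambda$, call a projection *$\lambda$-small* if it lies under the supremum of the supports of at most $\lambda$ normal states.

**Proposition 3.2.** *Every left invariant mean $m$ is singular. If $\aleph_0\le\lambda<\kappa$, then $m$ vanishes on all $\lambda$-small projections.*

*Proof.* Let $h$ be the normal part of $m$, that is, the largest normal positive functional below $m$. For $\nu\in\mathcal P$, the functional $h\circ L_\nu$ is normal and lies below $m$, hence below $h$. It has the same mass as $h$, so it equals $h$. Thus $R_hx=h(x)1$ for all $x$.

If $h\ne0$, choose $x\ge0$ with $\psi(x)<\infty$ and $h(x)>0$. Then $h(x)\psi(1)=h(1)\psi(x)<\infty$, contradicting noncompactness. So $m$ is singular.

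We next show:

$(*)$ *If $p$ is $\lambda$-small and $\nu\in\mathcal P$, then $s(L_\nu p)$ and $s(R_\nu p)$ are $\lambda$-small.*

If $a\ge0$ and $\varphi(a)<\infty$, then $s(a)$ is the support of the normal functional $\varphi(a^{1/2}\cdot a^{1/2})$. Conversely, given $\rho\in\mathcal P$, semifiniteness provides $0\le b_n\le1$ with $\varphi(b_n)<\infty$ and $\rho(b_n)\to1$. For sufficiently small $c_n>0$, the element $a=\sum c_nb_n$ has finite weight and $s(a)\ge s(\rho)$.

So $p$ is $\lambda$-small exactly when $p\le\bigvee_{j<\lambda}s(a_j)$ for some $a_j\ge0$ with $\varphi(a_j)<\infty$. In that case,
$$s(L_\nu p)\le\bigvee_{j<\lambda}s(L_\nu a_j).$$
Indeed, if $\rho\in\mathcal P$ kills every $L_\nu a_j$, then the normal state $\rho\circ L_\nu$ kills every $s(a_j)$, and hence kills $p$. Since $\varphi(L_\nu a_j)<\infty$, this proves $(*)$ for $L_\nu$. The same argument with $\psi$ proves it for $R_\nu$.

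Now let $c$ be the supremum of $m$ over all $\lambda$-small projections. Consider $p=\bigvee_{j<\lambda}s(\nu_j)$ with $\nu_j\in\mathcal P$. By $(*)$, the projection $q=\bigvee_js(R_{\nu_j}p)$ is $\lambda$-small, so $q\ne1$. Choose $\omega\in\mathcal P$ with $\omega(q)=0$. Then
$$\nu_j(L_\omega p)=\omega(R_{\nu_j}p)=0\qquad(j<\lambda).$$
Thus $r=s(L_\omega p)$ is orthogonal to $p$. It is $\lambda$-small by $(*)$, and $m(r)\ge m(L_\omega p)=m(p)$. Hence $c\ge m(p+r)\ge2m(p)$. Taking the supremum over $p$ gives $c\ge2c$, so $c=0$. ∎

*Proof of Theorem A.* Composition with $\Theta$ exchanges left and right, so we treat the left and two-sided cases.

*Upper bound.* If $m$ is left invariant and $\nu_i\in\mathcal P$ converges weak\* to $m$, then $w*\nu_i\to m\circ L_w=m$. So $\mathcal I$ lies in the weak\* closure of $w*\mathcal P$. This is a Hausdorff space of density at most $\kappa$, and therefore has at most $2^{2^\kappa}$ points.

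*(1)* Choose $\{\nu_\alpha:\alpha<\kappa\}\subseteq\mathcal P$ containing $w$ and dense subsets of $\mathcal P*w$ and $w*\mathcal P$. Write $X\cup\{1\}=\{x_\alpha:\alpha<\kappa\}$. Let $O_\gamma$ be the set of $u\in\mathcal P$ such that
$$\|\nu_\alpha*u-u\|<1/|\gamma|,\qquad |u(x_\alpha)-m(x_\alpha)|<1/|\gamma|\qquad(\alpha\in\gamma).$$
In the two-sided case, also require $\|u*\nu_\alpha-u\|<1/|\gamma|$.

Every choice of $u_\gamma\in O_\gamma$ converges to $m$ on $X$. It also converges to invariance, by the inequality
$$\|\nu*u-u\|\le\|u-w*u\|+\|(\nu*w)*u-u\|\qquad(\nu\in\mathcal P)$$
and its right-handed version.

Well-order $\kappa\times\Gamma$ in type $\kappa$, and choose $u_{j,\gamma}\in O_\gamma$ recursively. If $\kappa>\aleph_0$, the supremum of the earlier supports is $m$-null by Proposition 3.2, so Lemma 2.1(a) gives a choice orthogonal to all earlier ones. If $\kappa=\aleph_0$, then $M$ is $\sigma$-finite, and Lemma 2.1(b) puts successive choices under consecutive blocks $p_{n'}-p_n$.

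*(2)* Let $m_j$ be a weak\* cluster point of $(u_{j,\gamma})_\gamma$, and put $P_j=\sum_\gamma s(u_{j,\gamma})$. Then $m_j\in\mathcal I$, $m_j|_X=m|_X$, and $m_j(P_i)=\delta_{ij}$.

For a state $\theta$ of $\ell^\infty(\kappa)$, define $m_\theta(x)=\theta((m_j(x))_j)$. This is an element of $\mathcal I$ agreeing with $m$ on $X$. The map $\theta\mapsto m_\theta$ is affine and weak\* continuous. It is injective because $m_\theta(\sum_jt_jP_j)=\theta((t_j)_j)$. Since $\kappa$ carries $2^{2^\kappa}$ ultrafilters, both cardinality assertions follow.

*(3)* For an ultrafilter $\mathcal U$ on $\kappa$, the set
$$\Big\{m'\in\mathcal I:\ m'\Big(\sum_{j\in E}P_j\Big)=1\text{ for all }E\in\mathcal U\Big\}$$
is a nonempty closed face of $\mathcal I$, so it contains an extreme point. Members of different faces take the values $1$ and $0$ on some projection, so they are at distance $2$. ∎

## 4. Asymptotically invariant functions

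From now on we work with ordinary groups, and write $(g\cdot f)(x)=f(g^{-1}x)$. A *density* is a nonnegative $L^1$ function of integral $1$. For a finite set $F$, a density $u$ is *$(F,\eta)$-invariant* if $\|g\cdot u-u\|_1<\eta$ for all $g\in F$.

Let $H$ be a locally compact group and $\mathcal W$ an ultrafilter on a set $J$. All limits in $k\in J$ are taken along $\mathcal W$. A bounded family $(w_k)$ in $L^\infty(H)$ is *asymptotically invariant* if $\int_C|g\cdot w_k-w_k|\to0$ for every $g\in H$ and compact $C$. Its weak\* limit is then translation invariant, hence constant. Call the family *admissible* if, in addition, $0\le w_k\le1$ and this constant is positive.

**Lemma 4.1.** *Let $(w_k)$ be admissible and let $u$ be an $(F,\eta)$-invariant density. Then $v_k=uw_k/\int uw_k$ is an $(F,\eta)$-invariant density for $\mathcal W$-most $k$, and $v_k\to u$ weakly.*

*Proof.* Let $c>0$ be the limit of $w_k$. Then $uw_k\to cu$ weakly, and $\int uw_k\to c$. Moreover,
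$$\|g\cdot(uw_k)-uw_k\|_1\le\int(g\cdot u)\,|g\cdot w_k-w_k|+\int|g\cdot u-u|\,w_k . \tag{2}$$
The right side tends to $c\|g\cdot u-u\|_1$. ∎

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Unless stated otherwise, we take $J=\{(a,b)\in\mathbb N^2:a<b\}$, with $\lim_{\mathcal W}=\lim_{a\to\mathcal U}\lim_{b\to\mathcal U}$. Both coordinate maps send $\mathcal W$ to $\mathcal U$.

**Proposition 4.2.** *Let $H$ be $\sigma$-compact with $\mu=\mu(H)>\aleph_0$. There are continuous functions $f_{i,k}:H\to[-1,1]$, for $i<\mu$ and $k\in J$, with the following properties.*

*(a) For all $i$ and $g$, we have $g\cdot f_{i,k}-f_{i,k}\to0$ uniformly on compact sets.*

*(b) For each finite $I\subseteq\mu$ and $\varepsilon\in\{\pm1\}^I$, the functions $w_{\varepsilon,k}=\prod_{i\in I}(\varepsilon_if_{i,k})_+$ form an admissible family.*

*(c) If $\mu>\mathfrak c$ and a countable subgroup $D$ is given, the $f_{i,k}$ can also be chosen left $\overline D$-invariant.*

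*Proof.* Choose compact symmetric neighbourhoods $W_n$ of $e$ with $W_{n+1}^2\subseteq W_n$. Then $N=\bigcap W_n$ is a compact $G_\delta$ subgroup, and every open set containing $N$ contains some $W_n$.

In a locally compact space, a point that is an intersection of $\lambda\ge\aleph_0$ open sets has a neighbourhood base of size at most $\lambda$. The kernel of a continuous finite-dimensional representation of $N$ is a $G_\delta$ in $H$. So an intersection of fewer than $\mu$ such kernels is never trivial.

*Step 1: one representation.* Let $N'\ne\{e\}$ be a closed normal subgroup of $N$. By the Peter–Weyl theorem, $L^2(H)$ has a finite-dimensional irreducible $N$-subspace on which $N'$ acts nontrivially. The closed $H$-invariant subspace it generates is separable, because $H$ is $\sigma$-compact.

Adding a multiple of the trivial representation, we obtain a strongly continuous unitary representation $U$ of $H$ on $\ell^2$ with the following property. The coordinate subspace $\mathbb C^d$ carries an irreducible subrepresentation $\pi$ of $U|_N$ that is nontrivial on $N'$.

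Let $P$ be the projection onto $\mathbb C^d$. The map $x\mapsto U(x)PU(x)^*$ is norm continuous and equals $P$ on $N$. So for some $n$,
$$\|U(x)PU(x)^*-P\|\le\tfrac14\qquad(x\in W_n). \tag{3}$$

*Step 2: sequences of representations.* By recursion on $i<\mu$, we choose such pairs $(U_{i,a},\pi_{i,a})$ for $a\in\mathbb N$, with $d=d_i$ and $n=n_i$ independent of $a$. Put
$$N_i=N\cap\bigcap_{j<i,\ a\in\mathbb N}\ker\pi_{j,a}.$$
We require:

(i) For $a<b$, the representation $\pi_{i,b}$ is nontrivial on $N_i\cap\ker\pi_{i,a}$.

(ii) For compact $C\subseteq H$, the set $\bigcup_aU_{i,a}(C)$ is relatively compact in the unitary group of $\ell^2$ with the strong topology.

Put $\theta=\aleph_1$, or $\theta=\mathfrak c^+$ in case (c). Thus $\theta\le\mu$. At stage $i$, use Step 1 to choose candidates $(U^\alpha,\pi^\alpha)$ for $\alpha<\theta$, with $\pi^\alpha$ nontrivial on $N_i\cap\bigcap_{\beta<\alpha}\ker\pi^\beta$. This is possible because each intersection involves fewer than $\mu$ kernels.

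Keep uncountably many candidates with the same $d$ and $n$. In case (c), we can also require the same restriction $U^\alpha|_D$, since there are at most $\mathfrak c$ such restrictions.

Let $(C_r)_{r\in\mathbb N}$ be cofinal among the nonempty compact subsets of $H$. The unitary group of $\ell^2$ is separable and metrizable. So is its space $\mathcal C$ of nonempty compact subsets, with a Hausdorff metric. The uncountable family of points $(U^\alpha(C_r))_r\in\mathcal C^{\mathbb N}$ therefore has a condensation point. Hence it converges along a sequence of distinct indices, which we may assume increasing after passing to a subsequence.

Take these candidates as $(U_{i,a},\pi_{i,a})$. Property (i) is immediate. Property (ii) holds because a convergent sequence of compact sets, together with its limit, has compact union.

*Step 3: matrix-valued functions.* Let $P_i$ project onto $\mathbb C^{d_i}$. For $k=(a,b)$, define
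$$z_{i,k}(x)=P_iU_{i,a}(x)^*U_{i,b}(x)P_i .$$
This is a continuous function into the unit ball $Z_i$ of $M_{d_i}(\mathbb C)$. For $g\in H$,
$$\|z_{i,k}(gx)-z_{i,k}(x)\|\le\|(U_{i,b}(g)-U_{i,a}(g))\,U_{i,b}(x)P_i\|. \tag{4}$$

By (ii), $U_{i,a}(g)$ converges strongly along $\mathcal U$. So $U_{i,b}(g)-U_{i,a}(g)\to0$ strongly along $\mathcal W$. Also by (ii), the vectors $U_{i,b}(x)\xi$, for $b\in\mathbb N$, $x$ in a compact set and $\xi$ in the unit ball of $\mathbb C^{d_i}$, form a relatively norm-compact set. Hence (4) tends to $0$ uniformly on compact sets. In case (c), it vanishes identically for $g\in\overline D$.

For $x\in W_{n_i}$, the projections $Q_a=U_{i,a}(x)P_iU_{i,a}(x)^*$ are within $\frac12$ of each other, by (3). Therefore
$$\|z_{i,k}(x)\|=\|Q_aQ_b\|\ge\tfrac12\qquad(x\in W_{n_i}). \tag{5}$$

*Step 4: the limiting distribution.* Let $I\subseteq\mu$ be finite, and let $\Phi$ be continuous on $\prod_{i\in I}Z_i$. By Step 3, the family $\Phi((z_{i,k})_{i\in I})$ is asymptotically invariant, so its weak\* limit is a constant. This constant equals $\int\Phi\,d\rho_I$ for a unique probability measure $\rho_I$. The measures $\rho_I$ have consistent marginals. Testing against a density supported in $W_{n_i}$ and using (5), we see that $z_i\ne0$ almost surely.

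Let $i=\max I$, and suppose that $\Phi$ does not depend on $z_i$. We claim that
$$\int\Phi\,z_i\,d\rho_I=0. \tag{6}$$
Fix a right $N$-invariant density $u$ and an index $k=(a,b)$. For $y\in N$,
$$z_{j,k}(xy)=\pi_{j,a}(y)^*\,z_{j,k}(x)\,\pi_{j,b}(y).$$
Right translation by $y\in N$ preserves Haar measure. So the matrix $A=\int u\,\Phi((z_{j,k})_j)\,z_{i,k}$ satisfies $A=A\pi_{i,b}(y)$ for all $y\in N_i\cap\ker\pi_{i,a}$. This subgroup is normal in $N$. By (i) and irreducibility, it has no nonzero fixed vector under $\pi_{i,b}$. Hence $A=0$, and taking the limit in $k$ gives (6).

*Step 5: scalar functions.* For $z\ne0$, the real-linear functionals $M_{d_i}(\mathbb C)\to\mathbb R$ that vanish at $z$ form a Lebesgue null set. By Fubini's theorem, some such functional $\ell_i$ is nonzero $\rho_{\{i\}}$-almost everywhere. Scale it so that $|\ell_i|\le1$ on $Z_i$, and put $f_{i,k}=\ell_i\circ z_{i,k}$. Step 3 gives (a) and (c).

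The weak\* limit of $w_{\varepsilon,k}$ is $c_\varepsilon=\int\prod_{j\in I}(\varepsilon_j\ell_j(z_j))_+\,d\rho_I$. We show $c_\varepsilon>0$ by induction on $|I|$, the empty case being trivial. Let $i=\max I$, and let $\Phi\ge0$ be the product over $I\setminus\{i\}$. By (6),
$$c_\varepsilon=\tfrac12\int\Phi\,|\ell_i(z_i)|\,d\rho_I .$$
This is positive, since $\int\Phi\,d\rho_I>0$ and $\ell_i(z_i)\ne0$ almost surely. ∎

## 5. Proof of Theorem B

### The upper bound

The group $G$ is a union of at most $\kappa$ cosets of an open $\sigma$-compact subgroup $H$. This subgroup has a base of size at most $\mu$. So $L^1(H)$ has density at most $\mu$ and cardinality at most $\mu^{\aleph_0}$. Multiplication by a strictly positive integrable function embeds $L^\infty(H)$ in $L^1(H)$. Hence
$$|L^\infty(G)|\le\mu^\kappa,\qquad |L^\infty(G)^*|\le2^{\mu^\kappa}.$$

### Independent families

Call a set, or a projection in $L^\infty(G)$, *thick* if it carries an $(F,\eta)$-invariant density for every finite $F$ and $\eta>0$. Taking a cluster point shows that some element of $\mathrm{LIM}(G)$ gives it mass $1$.

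Call a family $(\phi_i)$ of real functions in the unit ball of $L^\infty(G)$ *independent* if $\bigcap_{i\in I}\{\varepsilon_i\phi_i>0\}$ is thick for every nonempty finite $I$ and all signs $\varepsilon_i$. Let $\Gamma$ again be the set of nonempty finite subsets of $\kappa$. The next lemma adapts Hausdorff's construction of independent sets.

**Lemma 5.1.** *Suppose $(P_s)_{s\in\Gamma}$ are orthogonal projections in $L^\infty(G)$, each supporting an independent family of size $\mu$. Then $|\mathrm{LIM}(G)|\ge2^{\mu^\kappa}$.*

*Proof.* Index the family under $P_s$ as $(\phi_{s,t})$, where $t$ runs over the functions $s\to\mu$. For $h:\kappa\to\mu$, put $\phi_h=\sum_s\phi_{s,h|_s}$. Finitely many distinct functions $h$ have distinct restrictions to some $s$, so $(\phi_h)$ is independent.

By compactness of $\mathrm{LIM}(G)$, every choice of signs $(\varepsilon_h)$ gives an invariant mean assigning mass $1$ to all the sets $\{\varepsilon_h\phi_h>0\}$. Different choices give different means. ∎

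### Noncompact groups

Let $G$ be noncompact and amenable. We record two facts, which are also used in §6.

**(T)** *Any family of at most $\kappa$ compact sets has pairwise disjoint right translates.* As in [7], choose recursively $t_\alpha\notin\bigcup_{\beta<\alpha}K_\alpha^{-1}K_\beta t_\beta$. This is possible because fewer than $\kappa$ compact sets cannot cover $G$. Note that right translation of densities, $v\mapsto v*\delta_t$, is isometric and commutes with left translation and left convolution.

**(R)** *There are densities $u_\alpha$ $(\alpha<\kappa)$ with compact supports $K_\alpha$, and open $\sigma$-compact subgroups $H_\alpha\supseteq K_\alpha$, such that for every $(F,\eta)$ some $\alpha$ has $F\subseteq H_\alpha$ and $u_\alpha$ $(F,\eta)$-invariant.* To see this, take $\kappa$ compact sets $C$ such that every finite set lies in one of them. For each $C$ and $n$, Reiter's condition gives a compactly supported density that is $1/n$-invariant under all of $C$. Take an open $\sigma$-compact subgroup containing $C$ and its support.

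If $\mu=\aleph_0$, then $\mu^\kappa=2^\kappa$, and Theorem A gives the lower bound.

If $\mu>\aleph_0$, apply Proposition 4.2 to each $H_\alpha$, obtaining functions $f^\alpha_{i,k}$. By (T), choose pairwise disjoint sets $K_\alpha t_{s,\alpha,k}$, for $s\in\Gamma$, $\alpha<\kappa$ and $k\in J$. Define $\phi_{s,i}\in L^\infty(G)$ as the sum, over $\alpha$ and $k$, of the disjointly supported pieces
$$\phi_{s,i}(xt_{s,\alpha,k})=f^\alpha_{i,k}(x)\qquad(x\in K_\alpha).$$

Fix $s$, a finite sign pattern $\varepsilon$, and $(F,\eta)$. Choose $\alpha$ by (R). By Lemma 4.1, the normalization of $u_\alpha\prod_i(\varepsilon_if^\alpha_{i,k})_+$ is $(F,\eta)$-invariant for some $k$. Its right translate by $t_{s,\alpha,k}$ is carried by $\bigcap_i\{\varepsilon_i\phi_{s,i}>0\}$. So each family $(\phi_{s,i})_{i<\mu}$ is independent, and Lemma 5.1 applies.

### Compact groups

Now let $G$ be compact, so $\kappa=\aleph_0$, and normalize Haar measure. Suppose that some invariant mean differs from Haar measure. Its normal and singular parts are invariant, and its normal part is a multiple of Haar measure. So there is a singular invariant mean. Take $p_n$ from Lemma 2.1(b).

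Fix $n$ and $r$. For each $(g_1,\dots,g_r)\in G^r$, that lemma gives a $(\{g_1,\dots,g_r\},1/r)$-invariant density under some $p_{n'}-p_n$. The same density works for a neighbourhood of the tuple. By compactness of $G^r$, finitely many densities and a single $n'$ suffice for all tuples.

Recursively, we obtain orthogonal projections $S_r$ and finite sets of densities under $S_r$, containing an $(F,1/r)$-invariant member whenever $|F|\le r$. Partition the indices $r$ into infinite sets labelled by $(s,k)\in\Gamma\times J$. This gives orthogonal projections $P_{s,k}$ and countable sets $\mathcal V_{s,k}$ of densities under them. Each $\mathcal V_{s,k}$ contains an $(F,\eta)$-invariant member for every $(F,\eta)$.

In particular, each $P_{s,k}$ carries an invariant mean. The ultrafilter limits of these countably many means are distinct, as in Theorem A(2). This gives $2^{\mathfrak c}$ invariant means and settles the case $\mu\le\mathfrak c$.

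Assume $\mu>\mathfrak c$. Let $Q$ be the closed subgroup of elements whose right translations fix every member of every $\mathcal V_{s,k}$. The orbit map embeds $G/Q$ in $L^1(G)^{\mathbb N}$, so $G/Q$ is compact and metrizable. Hence some countable subgroup $D$ satisfies $\overline DQ=G$.

If $w$ is continuous and left $\overline D$-invariant, then $\int_Qw(xy)\,dy$ does not depend on $x$. Consequently,
$$\int aw=\int a\int w\qquad\text{for every right $Q$-invariant }a\in L^1(G). \tag{7}$$

Take $f_{i,k}$ from Proposition 4.2(c), and put $\phi_{s,i}=\sum_kP_{s,k}f_{i,k}$. Fix $s$, a finite sign pattern $\varepsilon$, and $(F,\eta)$. By Proposition 4.2(a) and (b), there is $k$ such that $w=w_{\varepsilon,k}$ has positive integral and
$$\|g\cdot w-w\|_\infty<\frac\eta2\int w\qquad(g\in F).$$
Then choose an $(F,\eta/2)$-invariant $u\in\mathcal V_{s,k}$.

Both $u$ and $|g\cdot u-u|$ are right $Q$-invariant. By (7) and (2), $uw/\int w$ is an $(F,\eta)$-invariant density. It is carried by $\bigcap_i\{\varepsilon_i\phi_{s,i}>0\}$. So Lemma 5.1 applies with $P_s=\sum_kP_{s,k}$.

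### The non-topological means

Suppose $m_0\in\mathrm{LIM}\setminus\mathrm{TLIM}$. Then $G$ is amenable, so $\mathrm{TLIM}\ne\varnothing$ and $|\mathrm{LIM}|>1$. The map $m\mapsto(m+m_0)/2$ injects $\mathrm{TLIM}$ into $\mathrm{LIM}\setminus\mathrm{TLIM}$. Hence $|\mathrm{LIM}\setminus\mathrm{TLIM}|=|\mathrm{LIM}|=2^{\mu^\kappa}$. ∎

## 6. Proof of Theorem C

The theorem follows from the two implications below.

### If $G$ is non-metrizable or not strongly ergodic, then $\mathrm{LIM}\ne\mathrm{TLIM}$

Fix a compactly supported density $\nu$. Let $\mathcal B$ be the set of compactly supported densities $v$ with $\|\nu*v-v\|_1>\frac12$. It suffices to find $\mathcal V\subseteq\mathcal B$, of size at most $\kappa$, containing an $(F,\eta)$-invariant member for every $(F,\eta)$.

Indeed, by (T) we may then assume that the functions $\nu*v-v$, for $v\in\mathcal V$, have disjoint supports. Let $f\in L^\infty(G)$ be the sum of their signs. A cluster point $m$ of increasingly invariant members of $\mathcal V$ lies in $\mathrm{LIM}(G)$ and satisfies $m(L_\nu f)-m(f)\ge\frac12$.

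To produce members of $\mathcal B$, let $u$ be an $(F,\eta)$-invariant density with compact support $K$. Let $(w_k^+)$ and $(w_k^-)$ be admissible families with $w_k^+w_k^-=0$. Lemma 4.1 gives densities $v_k^\pm$, which are $(F,\eta)$-invariant for most $k$, converge weakly to $u$, and satisfy $\|v_k^+-v_k^-\|_1=2$.

The operator $v\mapsto\nu*v$ is compact on $L^1(K)$, because $\{\nu*\delta_y:y\in K\}$ is norm compact. So $\|\nu*v_k^+-\nu*v_k^-\|_1\to0$. By the triangle inequality, one of $v_k^\pm$ belongs to $\mathcal B$ for most $k$.

If $G$ is non-metrizable, apply this in $H_\alpha$, with $u=u_\alpha$ and $w_k^\pm=(\pm f^\alpha_{0,k})_+$. There are only $\kappa$ triples $(\alpha,k,\pm)$, so we obtain $\mathcal V$.

If $G$ is metrizable and not strongly ergodic, take a net $(B_k)$ witnessing this. Along a suitable ultrafilter, $1_{B_k}$ is asymptotically invariant, with constant limit in $(0,1)$. Taking $w_k^+=1_{B_k}$ and $w_k^-=1-1_{B_k}$ shows that $\mathcal B$ has an $(F,\eta)$-invariant member for every $(F,\eta)$. Here $L^1(G)$ has density at most $\kappa$, so a dense subset of $\mathcal B$ of size at most $\kappa$ serves as $\mathcal V$.

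### If $G$ is strongly ergodic, then $\mathrm{LIM}=\mathrm{TLIM}$

We use Gaussian half-spaces, an idea of Connes and Weiss [5]. Let $m\in\mathrm{LIM}(G)$. By Lemma 2.1, there is a net of densities $v_k\to m$ with $\|g\cdot v_k-v_k\|_1\to0$ for each $g$.

Put $\xi_k=\sqrt{v_k}$, and let $\pi d_k(g)$ be the angle between $g\cdot\xi_k$ and $\xi_k$ in real $L^2(G)$. Then $d_k(xy^{-1})$ is a pseudometric in $(x,y)$. The inequalities
$$\|g\cdot\xi_k-\xi_k\|_2^2\le\|g\cdot v_k-v_k\|_1\le2\|g\cdot\xi_k-\xi_k\|_2\le2\pi d_k(g) \tag{8}$$
show that $d_k\to0$ pointwise.

Fix a compact set $C$ and $\varepsilon>0$. Strong ergodicity gives a finite $F$, a compact $K$ and $\delta>0$ such that every Borel set $B$ satisfies
$$\max_{g\in F}\operatorname{vol}(K\cap(gB\triangle B))<\delta\ \Longrightarrow\ \operatorname{vol}(C\cap B)\operatorname{vol}(C\setminus B)<\varepsilon .$$
Otherwise, counterexamples indexed by $(F,K,\delta)$ would violate the definition.

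Let $H$ be an open $\sigma$-compact subgroup containing $C\cup K\cup F$. For fixed $k$, let $(e_n)$ be an orthonormal basis of the separable real Hilbert space spanned by $H\cdot\xi_k$. With independent standard Gaussian variables $Y_n$, define the jointly measurable random set
$$B=\Big\{x\in H:\ \limsup_{r\to\infty}\sum_{n\le r}Y_n\langle x^{-1}\cdot\xi_k,e_n\rangle>0\Big\}.$$

Two standard jointly Gaussian variables with correlation $\cos t$, $0\le t\le\pi$, have opposite signs with probability $t/\pi$. So $B$ separates $x,y\in H$ with probability $d_k(xy^{-1})$. By Fubini's theorem and Markov's inequality,
$$\int_C\int_Cd_k(xy^{-1})\,dx\,dy=2\,\mathbb E\big[\operatorname{vol}(C\cap B)\operatorname{vol}(C\setminus B)\big]\le2\varepsilon+\frac{2\operatorname{vol}(C)^2\operatorname{vol}(K)}{\delta}\sum_{g\in F}d_k(g).$$
Hence the double integral tends to $0$ for every compact $C$.

Let $C_0$ be compact, let $V$ be a compact neighbourhood of $e$, and put $C=V\cup C_0V$. Integrating $d_k(g)\le d_k(gxy^{-1})+d_k(yx^{-1})$ over $x,y\in V$ gives
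$$\operatorname{vol}(V)^2\sup_{g\in C_0}d_k(g)\le2\int_C\int_Cd_k(xy^{-1})\,dx\,dy\longrightarrow0 .$$
By (8), $\|g\cdot v_k-v_k\|_1\to0$ uniformly on compact sets. Therefore $\|\nu*v_k-v_k\|_1\to0$ for every density $\nu$, and $m\in\mathrm{TLIM}(G)$. ∎
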